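\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Gal}{Gal}

\title[A logarithmic bound for preperiodic points]{A logarithmic bound for the preperiodic points of quadratic polynomials of large height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto proved that a polynomial $z^2+c$ with $s$ bad places over a number field $K$ has $O(s\log s)$ preperiodic points in $K$. We show that, once the logarithmic height of $c$ is at least $14000\,s^2\log_2(2s)$, there are fewer than $4\log_2 s+12$ such points, and every cycle in $K$ has length less than
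\[
\log_2 s+4 .
\]
The constants do not depend on $K$, and the bound on the length is optimal up to the additive constant. The main step is a Runge-type height bound on dynamical modular curves which is linear in the period, although the degrees of these curves are exponential in it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $c\in K$, and put $f_c(z)=z^2+c$. Write $\PrePer(f_c,K)$ for the finite set of elements of $K$ with finite orbit under $f_c$. Morton and Silverman~\cite{MS} conjecture that its size is bounded in terms of $[K:\Q]$ alone. Over $\Q$, cycles of length $4$ and $5$ were excluded in~\cite{Mor98} and~\cite{FPS}. Doyle and Poonen~\cite{DP} proved the analogue of the conjecture over function fields, and Looper~\cite{Loo} deduced it over number fields from a generalisation of the $abc$ conjecture.

The unconditional bounds depend on bad reduction. Call a place $v$ of $K$ \emph{bad} if it is archimedean or if $|4c|_v>1$. The finite bad places are those at which $f_c$ does not have potentially good reduction. Throughout, $s$ is the number of bad places, and $\omega$ is the number of rational primes lying below a finite bad place. The number $\omega$ depends only on $c$, and
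\begin{equation}\label{sd}
1+\omega\le s,\qquad \tfrac12[K:\Q]\le s\le(1+\omega)[K:\Q].
\end{equation}
Call and Goldstine~\cite{CG} gave a bound exponential in $s$ over $\Q$. The best published bound we know of is the following.

\begin{thm}[Benedetto~\cite{Ben}]\label{ben}
We have $\#\PrePer(f_c,K)=O(s\log 2s)$.
\end{thm}

We replace $s\log s$ by $\log s$ for all parameters outside an explicit set of bounded height. Here $h$ is the absolute logarithmic Weil height.

\begin{thm}\label{main}
Let $K$ be a number field and let $c\in K$ satisfy
\[
h(c)\ge 14000\,(1+\omega)\,s\log_2(2s).
\]
Then the following statements hold.

$(a)$ Every cycle of $f_c$ contained in $K$ has length less than $\log_2s+4$.

$(b)$ We have $\#\PrePer(f_c,K)<4\log_2s+12$.
\end{thm}

Statement $(a)$ is optimal up to the additive constant, and $(b)$ up to a constant factor. Indeed, take any $n\geq1$ and any large $c\in\Z$, and let $K$ be generated by a point of exact period $n$. Then $s\le[K:\Q]\le 2^n$, so $n\ge\log_2s$.

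Some hypothesis on $c$ is also needed if $K$ is allowed to vary. For $c=0$ and $K=\Q(\zeta_{3^k})$, the point $\zeta_{3^k}$ has period $[K:\Q]=2s$.

Over a fixed field, such as $\Q$, the Morton--Silverman conjecture predicts that the hypothesis on the height can be dropped. We do not prove this. By~\eqref{sd} and Northcott's theorem, Theorem~\ref{main} leaves out finitely many parameters for each $s$, and for these we do not improve on Theorem~\ref{ben}.

Theorem~\ref{main} rests on the following estimate.

\begin{thm}\label{runge}
Suppose that one of the following holds:

$(a)$ $K$ contains a cycle of $f_c$ of length $N\ge\log_2s+4$;

$(b)$ $N:=\#\PrePer(f_c,K)\ge4\log_2s+12$.

\noindent Then $h(c)\le70(1+\omega)N$.
\end{thm}

The existence of \emph{some} bound in this situation follows from Runge's theorem~\cite{Run}, in the form given by Bombieri~\cite{Bom}, together with the irreducibility results recalled in Section~\ref{degrees}. The new point is its size. General quantitative versions of Runge's theorem, such as~\cite{Wal}, give bounds which grow like a power of the degree of the curve, and here that degree is exponential in $N$. They would give an exceptional range exponential in $s\log s$ in Theorem~\ref{main}.

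The case $\omega=0$ gives a lower bound for Galois orbits.

\begin{corol}\label{integers}
Let $c$ be an algebraic integer with $h(c)>70n$, and let $z$ have exact period $n$ under $f_c$. Then $[\Q(c,z):\Q]>2^{n-4}$.
\end{corol}

\subsection{Plan of the proof of Theorem~\ref{main}}

A finite invariant set of $N$ points gives a point $P$ on a curve $X_G\subset\PP^N$ cut out by $N-1$ quadrics. This curve has $2^{N-1}$ cusps, all rational, and at each place where $c$ is large the point $P$ is close to one of them (Section~\ref{cusps}). Under the hypotheses of Theorem~\ref{runge}, the component through $P$ has at least four times as many cusps as there are bad places (Section~\ref{degrees}).

Using Runge's method uniformly along a tower of moduli curves is an idea of Bilu and Parent~\cite{BP}, who work with modular units. We use adjoint forms in their place. Since $X_G$ is a complete intersection, forms of degree only $2N$ can be given prescribed expansions at the relevant cusps and prescribed values at the conjugates of $P$ (Section~\ref{forms}). This produces a non-zero interpolation determinant, and the product formula gives Theorem~\ref{runge} (Section~\ref{secRunge}). Finally, an explicit form of Theorem~\ref{ben} removes $N$ from the height bound (Section~\ref{end}).

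\section{Cusps of dynamical modular curves}\label{cusps}

All absolute values extend the usual ones on $\Q$. We put $n_v=[K_v:\Q_v]/[K:\Q]$, so that $h(x)=\sum_vn_v\log\max(1,|x|_v)$.

Let $\{z_a:a\in G\}$ be a set of $N\geq2$ distinct elements of $K$ which is mapped into itself by $f_c$. Define $\varphi:G\to G$ by $f_c(z_a)=z_{\varphi(a)}$, and fix an index $o\in G$.

\begin{lem}\label{sizes}
Let $v$ be a place of $K$.

(1) Suppose that $v$ is finite. If $|c|_v\le1$, then $|z_a|_v\le1$ for all $a$. If $|c|_v>1$, then $|z_a|_v=|c|_v^{1/2}$ for all $a$.

(2) Suppose that $v$ is archimedean. Then $|z_a|_v\le|z_b|_v+2$ for all $a,b$, and $|c|_v\le4\max(1,|z_o|_v)^2$.

\noindent Consequently,
\begin{equation}\label{hc}
h(c)\le2h(z_o)+\log4\le2h(4z_o)+3\log4.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=\max_a|z_a|_v$. If $v$ is finite, then $\beta^2\le\max(\beta,|c|_v)$. This settles the case $|c|_v\le1$. If $|c|_v>1$, it gives $\beta<|c|_v$, and then $|z_a^2+c|_v<|c|_v$ forces $|z_a|_v^2=|c|_v$.

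If $v$ is archimedean, then $\beta^2\le\beta+|c|_v$ and $|c|_v\le|z_b|_v^2+\beta$. Hence $(\beta-1)^2\le|z_b|_v^2+1$, so $\beta\le|z_b|_v+2$. Taking $b=o$ gives the bound on $|c|_v$.
\end{proof}

Let $X_G\subset\PP^N$, with coordinates $U$ and $Z_a$ for $a\in G$, be the scheme defined by
\[
Z_a^2-UZ_{\varphi(a)}=Z_o^2-UZ_{\varphi(o)}\qquad(a\ne o).
\]
The function $\mathbf c=(UZ_{\varphi(o)}-Z_o^2)/U^2$ identifies the open set $U\ne0$ with the scheme of solutions of $x_a^2+\mathbf c=x_{\varphi(a)}$ $(a\in G)$. Our data define the point
\[
P=[1:(z_a)_a]\in X_G(K).
\]

The hyperplane $U=0$ meets $X_G$ in the $2^{N-1}$ reduced points $[0:(\epsilon_a)_a]$, where $\epsilon\in\{\pm1\}^G$ and $\epsilon_o=1$. We call them the \emph{cusps}, and denote each by its sign vector. It follows that $X_G$ is a complete intersection curve, smooth at the cusps. Every geometric component contains a cusp. Therefore $X_G$ is reduced, and each geometric component $Y$ is defined over $\Q$.

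The degree of $Y$ is its number of cusps. The poles of $\mathbf c$ are the cusps, and they are double, so
\begin{equation}\label{degc}
\deg(\mathbf c|_Y)=2\deg Y.
\end{equation}

The function $\tau=U/(4Z_o)$ is a local parameter at every cusp. Below, $\sqrt{1+4x}$ denotes the binomial series, which lies in $1+2x\Z[[x]]$.

\begin{lem}\label{branch}
At the cusp $\epsilon$, the function $Z_a/Z_o$ has an expansion $y_a^\epsilon(\tau)\in\epsilon_a+2\tau\Z[[\tau]]$. For complex $|\tau|\le1/32$, this series converges and $|y_a^\epsilon(\tau)-\epsilon_a|\le1/4$.
\end{lem}

\begin{proof}
The tuple of expansions is the fixed point of the map
\[
\Psi_\epsilon:(y_a)_a\longmapsto\Bigl(\epsilon_a\sqrt{1+4\tau(y_{\varphi(a)}-y_{\varphi(o)})}\Bigr)_a .
\]
This map is a $\tau$-adic contraction of $\Z[[\tau]]^G$, which proves the first assertion.

Now let $|\tau|\le1/32$, and suppose that $|y_a-\epsilon_a|\le1/4$ for all $a$. Then $|4\tau(y_{\varphi(a)}-y_{\varphi(o)})|\le5/16$. As $1-\sqrt{11/16}<1/4$, the map $\Psi_\epsilon$ preserves this polydisc. Its Lipschitz constant for the maximum norm is at most $\frac18\sqrt{16/11}<1$. Both inequalities remain strict on a slightly larger disc in $\tau$. The iterates therefore converge uniformly there to a holomorphic fixed point.
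\end{proof}

We say that a place $v$ is \emph{cuspidal} if it is finite and $|4z_o|_v>1$, or archimedean and $|z_o|_v\ge16$. By Lemma~\ref{sizes}, cuspidal places are bad. Put
\[
H_v=\max(1,|4z_o|_v),\qquad \eta=h(4z_o)=\sum_vn_v\log H_v.
\]
The places which are not cuspidal contribute at most $\log64$ to $\eta$.

\begin{lem}\label{near}
Suppose that $v$ is a cuspidal place.

(1) There is a cusp $\epsilon=\epsilon(v)$ such that $z_a/z_o=y^{\epsilon}_a\bigl(1/(4z_o)\bigr)$ in $K_v$ for all $a$.

(2) We have $|2z_a|_v>1$ for all $a$, and $X_G$ is smooth at $P$.

(3) The cusp $\epsilon(v)$ lies on the unique component $Y$ of $X_G$ containing $P$.
\end{lem}

\begin{proof}
Put $y_a=z_a/z_o$ and $\tau=1/(4z_o)$, so that $y_a^2=1+4\tau(y_{\varphi(a)}-y_{\varphi(o)})$.

If $v$ is finite, then $|\tau|_v<1$ and $|y_a|_v=1$. Hence $y$ is fixed by $\Psi_\epsilon$ for some cusp $\epsilon$, and $\Psi_\epsilon$ is a contraction of the unit polydisc of $K_v^G$. If $v$ is archimedean, then $|\tau|_v\le1/64$ and $|y_a|_v\le9/8$. Again $y$ is fixed by some $\Psi_\epsilon$, and it lies in the polydisc of the previous proof. In both cases, (1) follows from the uniqueness of the fixed point.

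The inequality in (2) follows from Lemma~\ref{sizes}. The Jacobian matrix at $P$ of the equations $x_a^2+\mathbf c-x_{\varphi(a)}$ with respect to the $x_a$ is $D-E$. Here $D$ is diagonal with entries $2z_a$, and each row of $E$ has a single non-zero entry, equal to $1$. The operator $D^{-1}E$ has norm less than $1$ for the maximum norm at $v$. So $D-E$ is invertible, and $P$ is a smooth point.

Finally, a form over $\Q$ which vanishes on the component through $\epsilon(v)$ vanishes on the formal branch at this cusp. By (1), it vanishes at $P$. That component therefore contains $P$.
\end{proof}

\section{The degree of the component through $P$}\label{degrees}

Let $\Omega$ be an algebraic closure of $\C(\mathbf c)$, and let $\Gamma=\Gal(\Omega/\C(\mathbf c))$. Let $\mathcal P$ be the directed graph of preperiodic points of $z^2+\mathbf c$ in $\Omega$. Every vertex of $\mathcal P$ has two distinct preimages. The number of points of exact period $n$ is
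\[
\nu_n=\sum_{j\mid n}\mu(n/j)2^j\ge2^{n-1},
\]
and they form $r_n=\nu_n/n$ cycles.

We use the following irreducibility results. Part (2) is the irreducibility of Doyle's curve $X_1(G)$, whose proof builds on~\cite{Bou} and on work of Morton.

\begin{thm}\label{irr}
(1) \textup{(Bousch~\cite{Bou}; see also~\cite{Mor96})} The group $\Gamma$ acts transitively on the points of exact period $n$.

(2) \textup{(Doyle~\cite{Doy})} Let $G$ be a finite directed graph in which every vertex has out-degree $1$ and in-degree $0$ or $2$. Suppose that $G$ has $0$ or $2$ fixed points, and at most $r_n$ cycles of length $n$ for each $n$. Then $\Gamma$ acts transitively on the embeddings of $G$ in $\mathcal P$.
\end{thm}

\begin{prop}\label{degY}
Suppose that there is a cuspidal place, and let $Y$ be the component of $X_G$ containing $P$.

(1) If the $z_a$ form a single cycle, then $\deg Y\ge2^{N-2}$.

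(2) If the $z_a$ are all the elements of $\PrePer(f_c,K)$, then $\deg Y\ge2^{N/4-1}$.
\end{prop}

\begin{proof}
The functions $Z_a/U$ are pairwise distinct on $Y$, since their values at $P$ are. Thus the geometric generic fibre of $\mathbf c|_Y$ is a $\Gamma$-orbit of embeddings of the graph $(G,\varphi)$ in $\mathcal P$. By~\eqref{degc}, this orbit has $2\deg Y$ elements. Statement (1) now follows from Theorem~\ref{irr}~(1).

In case (2), Lemma~\ref{near}~(2) shows that no $z_a$ equals $0$ or $1/2$. Preimages in $K$ therefore come in pairs $\pm z$, and fixed points in pairs $z,1-z$. As $G$ embeds in $\mathcal P$, Theorem~\ref{irr}~(2) applies. It remains to count the embeddings.

Exactly $N/2$ vertices have in-degree $2$. Let $q\le N/2$ be the number of periodic vertices, and let $k_n$ be the number of cycles of length $n$. An embedding of the cycles determines the images of the preimages of the periodic vertices. Each non-periodic vertex of in-degree $2$ then gives two choices. The number of embeddings is thus
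\[
2^{N/2-q}\prod_n n^{k_n}\,r_n(r_n-1)\cdots(r_n-k_n+1)
\ \ge\ 2^{N/2-q}\prod_n\bigl(n\,(r_n!)^{1/r_n}\bigr)^{k_n}.
\]

We claim that $n(r_n!)^{1/r_n}\ge2^{n/2}$. For $n\le4$, this is checked from $(r_1,r_2,r_3,r_4)=(2,1,2,3)$. For $n\ge5$, the left-hand side is at least $\nu_n/e\ge2^{n-1}/e\ge2^{n/2}$. Hence there are at least $2^{N/2-q/2}\ge2^{N/4}$ embeddings.
\end{proof}

\section{Forms with prescribed expansions at the cusps}\label{forms}

The next proposition is the reason for the linear dependence on $N$ in Theorem~\ref{runge}. We work over $\Qb$.

\begin{prop}\label{interp}
Let $Y$ be a component of $X_G$. Let $W$ be an effective divisor on $Y$, supported at smooth points of $X_G$, with
\[
\deg W<(N+3)\deg Y.
\]
Then the restriction map $H^0(\PP^N,\Ocal(2N))\to H^0(W,\Ocal_W(2N))$ is surjective.
\end{prop}

\begin{proof}
The curve $X_G$ is a complete intersection of $N-1$ quadrics. So its dualising sheaf $\mathcal K_{X_G}$ is $\Ocal_{X_G}(N-3)$, and every section of $\Ocal_{X_G}(2N)$ is the restriction of a form.

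Let $\widetilde Y$ be the normalisation of $Y$, and let $\pi:\widetilde Y\to X_G$ be the natural finite morphism. Duality gives a trace map
\[
\pi_*\mathcal K_{\widetilde Y}=\mathcal Hom(\pi_*\Ocal_{\widetilde Y},\mathcal K_{X_G})\longrightarrow\mathcal K_{X_G}.
\]
Near the support of $W$, the morphism $\pi$ is an isomorphism, and so is the trace map. Put $\mathcal L=\mathcal K_{\widetilde Y}\otimes\pi^*\Ocal(N+3)$. Twisting the trace map gives a commutative diagram
\[
\begin{array}{ccc}
H^0(\widetilde Y,\mathcal L)&\longrightarrow&H^0(X_G,\Ocal(2N))\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^0(W,\mathcal L|_W)&\xrightarrow{\ \sim\ }&H^0(W,\Ocal_W(2N)).
\end{array}
\]
By hypothesis, $\deg\mathcal L(-W)>\deg\mathcal K_{\widetilde Y}$, so $H^1(\widetilde Y,\mathcal L(-W))=0$. The left vertical map is therefore surjective, and hence so is the right one.
\end{proof}

\section{Runge's method on the curve $X_G$}\label{secRunge}

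\begin{prop}\label{propRunge}
Suppose that $K=\Q(P)$, and put $d=[K:\Q]$. Suppose also that there is a cuspidal place, and that the component $Y$ through $P$ has degree at least $4s$. Then
\[
\eta\le\frac{4Ns}{d}\log2560+\log9216.
\]
\end{prop}

\begin{proof}
Put $k=2N$. Let $\Sigma$ be the set of cusps $\epsilon(v)$, as $v$ runs over the cuspidal places, so that $\#\Sigma\le s$. Let $P_1,\dots,P_d$ be the conjugates of $P$ over $\Q$, and write $P_i=[1:(z_{a,i})_a]$. These are distinct smooth points of $X_G$. They lie on $Y$, because $Y$ is defined over $\Q$.

\smallskip
\emph{Construction of the determinant.}
We define a matrix whose columns are indexed by the monomials $m$ of degree $k$ in $U$ and the $Z_a$. The number of columns is
\[
R=\binom{3N}{N}\le4^k.
\]
For $\epsilon\in\Sigma$, expand
\[
m\bigl(4\tau,(y_a^\epsilon(\tau))_a\bigr)=\sum_{j\ge0}A_{\epsilon,j}(m)\,\tau^j.
\]
By Lemma~\ref{branch} and Cauchy's inequality,
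\begin{equation}\label{coeff}
A_{\epsilon,j}(m)\in\Z,\qquad|A_{\epsilon,j}(m)|\le(5/4)^k\,32^j.
\end{equation}
The rows of our matrix are the vectors $A_{\epsilon,j}$ for $\epsilon\in\Sigma$ and $0\le j<2k$, together with the vectors
\[
B_i=\bigl(m(1,(z_{a,i})_a)\bigr)_m\qquad(1\le i\le d).
\]

This is the matrix of restriction of forms of degree $k$ to the divisor
\[
W=2k\sum_{\epsilon\in\Sigma}[\epsilon]+\sum_{i=1}^d[P_i].
\]
By Lemma~\ref{near}, this divisor lies on $Y$ and is supported at smooth points of $X_G$. Moreover,
\[
\deg W\le4Ns+2s<(N+3)\deg Y.
\]
Proposition~\ref{interp} shows that the rows are linearly independent. Choose a non-zero maximal minor $\Delta$. The group $\Gal(\Qb/\Q)$ fixes the rows $A_{\epsilon,j}$ and permutes the rows $B_i$, so $\Delta^2\in\Q^\times$.

\smallskip
\emph{Row operations.}
Fix a place $p$ of $\Q$ and an extension $|\cdot|$ of it to $\Qb$. The $i$-th embedding of $K$ induces a place $v_i$ above $p$. If $v_i$ is cuspidal, put $\tau_i=1/(4z_{o,i})$ and replace the row $B_i$ by
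\[
B_i'=B_i-z_{o,i}^k\sum_{j<2k}\tau_i^jA_{\epsilon(v_i),j}
=z_{o,i}^k\sum_{j\ge2k}\tau_i^jA_{\epsilon(v_i),j}.
\]
The second equality holds in the completion, by Lemma~\ref{near}~(1). If $v_i$ is not cuspidal, put $B_i'=B_i$. These operations do not change $\Delta$.

\smallskip
\emph{Finite places.}
If $v_i$ is cuspidal, the entries of $B_i'$ have absolute value at most
\[
|z_{o,i}|^k|\tau_i|^{2k}=|4|^{-k}H_{v_i}^{-k}.
\]
The bound $|4|^{-k}H_{v_i}^{-k}$ also holds if $v_i$ is not cuspidal, since then $H_{v_i}=1$ and $|z_{a,i}|\le|4|^{-1}$ for all $a$. The other rows are integral. Hence
\begin{equation}\label{finite}
|\Delta|_p\le|4|_p^{-kd}\prod_{i=1}^dH_{v_i}^{-k}.
\end{equation}

\smallskip
\emph{The infinite place.}
If $v_i$ is cuspidal, then $32|\tau_i|\le1/2$. By~\eqref{coeff}, the entries of $B_i'$ have absolute value at most
\[
2(5/4)^k|z_{o,i}|^k(32|\tau_i|)^{2k}=2\cdot320^kH_{v_i}^{-k}\le1152^kH_{v_i}^{-k}.
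\]
If $v_i$ is not cuspidal, then $H_{v_i}\le64$ and $|z_{a,i}|\le18$ for all $a$. The entries are then at most $18^k\le1152^kH_{v_i}^{-k}$.

The entries of the rows $A_{\epsilon,j}$ are at most $(5/4)^k32^{2k}=1280^k$, and there are at most $4Ns$ such rows. Since $R^{1/2}\le2^k$, Hadamard's inequality gives
\begin{equation}\label{infinite}
|\Delta|_\infty\le2560^{4Nsk}\cdot2304^{kd}\prod_{i=1}^dH_{v_i}^{-k}.
\end{equation}

\smallskip
\emph{The product formula.}
A place $v$ above $p$ occurs $[K_v:\Q_p]$ times among the $v_i$. Multiplying~\eqref{infinite} by~\eqref{finite} for all primes $p$, we obtain
\[
1\le2560^{4Nsk}\cdot9216^{kd}\cdot e^{-kd\eta}.
\]
Taking logarithms and dividing by $kd$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{runge}]
Let the $z_a$ be the points of the cycle in case $(a)$, and the elements of $\PrePer(f_c,K)$ in case $(b)$. In both cases $N\ge4$. If there is no cuspidal place, then $\eta\le\log64$, and the result follows from~\eqref{hc}.

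Otherwise, Proposition~\ref{degY} gives $\deg Y\ge4s$. The field $K_0=\Q(P)$ contains $c$ and has a cuspidal place. Let $d_0$ be its degree and $s_0$ its number of bad places. Then $s_0\le s$, and $s_0/d_0\le1+\omega$ by~\eqref{sd}. Applying Proposition~\ref{propRunge} over $K_0$, and then~\eqref{hc}, we find
\[
h(c)\le8N(1+\omega)\log2560+2\log9216+3\log4\le63N(1+\omega)+23.
\]
As $N\ge4$, this is at most $70(1+\omega)N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{integers}]
Take $K=\Q(c,z)$. Then $\omega=0$ and $s\le[K:\Q]$. As $h(c)>70n$, Theorem~\ref{runge} forces $n<\log_2s+4$.
\end{proof}

\section{End of the proof of Theorem~\ref{main}}\label{end}

We need Theorem~\ref{ben} with an explicit constant when $h(c)$ is large. The argument below is Benedetto's~\cite{Ben}, and we include it only to fix that constant.

\begin{lem}\label{explicitben}
If $h(c)\ge29$, then $\#\PrePer(f_c,K)<200\,s\log_2(2s)$.
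\end{lem}

\begin{proof}
Let the $z_a$ be the $N$ elements of $\PrePer(f_c,K)$; we may assume that $N\ge4$. By~\eqref{hc}, we have $\eta\ge12$. There is therefore a cuspidal place $w$ with
\begin{equation}\label{heavy}
n_w\log H_w\ge(\eta-\log64)/s.
\end{equation}
Choose $M\ge N/2$ of the points, say $x_1,\dots,x_M$, whose coordinates in the sign vector $\epsilon(w)$ are equal. By Lemmas~\ref{branch} and~\ref{near}, we have $|x_i+x_j|_w=|2z_o|_w$ if $w$ is finite, and $|x_i+x_j|_w\ge\frac32|z_o|_w$ if $w$ is archimedean. In both cases,
\begin{equation}\label{sums}
|x_i+x_j|_w\ge H_w^{1/2}.
\end{equation}

Let $V(t_1,\dots,t_M)=\prod_{i<j}(t_j-t_i)$, and put $L=\lceil\log_2M\rceil$. For $0\le j<M$, let $g_j$ be the product of the iterates $f_c^{\circ l}$ over the positions $l$ of the non-zero binary digits of $j$. The polynomial $g_j$ is monic of degree $j$, so $V=\det(g_j(t_i))$. It is also a product of at most $L$ iterates.

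Put $\beta_v=\max(1,\max_a|z_a|_v)$. Whenever the $t_i$ lie in $\PrePer(f_c,K)$, it follows that
\begin{equation}\label{vdm}
|V(t_1,\dots,t_M)|_v\le
\begin{cases}
\beta_v^{LM}&\text{if $v$ is finite},\\
M^{M/2}\beta_v^{LM}&\text{if $v$ is archimedean}.
\end{cases}
\end{equation}
By Lemma~\ref{sizes}, we have $\sum_vn_v\log\beta_v\le h(z_o)+\log3\le\eta+\log12$.

We apply the product formula to $V(x_1,\dots,x_M)\neq0$. At $v\ne w$ we use~\eqref{vdm} directly. At $w$ we write
\[
V(x_1,\dots,x_M)=\frac{V(f_c(x_1),\dots,f_c(x_M))}{\prod_{i<j}(x_i+x_j)}
\]
and use~\eqref{vdm} and~\eqref{sums}. This gives
\[
\frac{M(M-1)}4\,n_w\log H_w\le LM(\eta+\log12)+\frac M2\log M\le LM(\eta+3).
\]
Since $\eta\ge12$, we have $\eta+3\le2(\eta-\log64)$. Together with~\eqref{heavy}, this yields
\[
M\le1+8s(1+\log_2M).
\]
This inequality fails at the real number $100\,s\log_2(2s)$. The difference of its two sides is increasing for $M\ge12s$, so it fails for all larger $M$ too. Hence $N\le2M<200\,s\log_2(2s)$.
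\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(a)$ or $(b)$ fails. By Theorem~\ref{runge}, we have $h(c)\le70(1+\omega)N$ for some $N\le\#\PrePer(f_c,K)$. The hypothesis implies $h(c)\ge29$, so Lemma~\ref{explicitben} gives $N<200\,s\log_2(2s)$. Therefore
\[
h(c)<14000\,(1+\omega)\,s\log_2(2s),
\]
which contradicts the hypothesis.
\end{proof}

\end{document}
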